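\documentclass[12pt, a4paper]{amsart}

\usepackage{amssymb, amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem*{Notation}{Notation}

\newcommand{\FonP}[1]{$(\mathrm{P}_{#1})$}
\newcommand{\Order}{\mathcal{O}}
\newcommand{\ideal}{\mathfrak{a}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}

\title[An elementary proof of the Suzuki--Yoshida theorem]
	{An elementary proof of the Suzuki--Yoshida theorem \\
	on Fontaine's property (P$_{m}$)}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
	We give a short proof of the theorem of Suzuki and Yoshida
	that decides Fontaine's property (P$_{m}$)
	at the maximal ramification break of a wild extension.
	In place of local class field theory, it uses
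	the boundary case of Krasner's argument and an element of trace one.
\end{abstract}

\maketitle


\section{Introduction}
Let $K$ be a field that is complete for a normalized discrete valuation $v_{K}$,
and assume that its residue field $k$ is perfect of characteristic $p > 0$.
We extend $v_{K}$ to an algebraic closure $\overline{K}$,
which will contain every extension of $K$ under discussion.
Given such an extension $E$, write $\Order_{E}$ for its valuation ring
and put $\ideal_{E / K}^{m} = \{x \in \Order_{E} \mid v_{K}(x) \ge m\}$
for real $m \ge 0$.
Fontaine's ramification bounds for finite flat group schemes (\cite{Fon85})
rest on the following condition on a finite Galois extension $L / K$:
\begin{itemize}
	\item[\FonP{m}]
		The field $L$ lies in every algebraic extension $E / K$
		that admits an $\Order_{K}$-algebra homomorphism
		$\Order_{L} \to \Order_{E} / \ideal_{E / K}^{m}$.
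\end{itemize}
Its threshold is the maximal upper ramification break $u_{L / K}$,
which is recalled in the Notation below.
The condition holds above this number (Fontaine, \cite[Proposition 1.5]{Fon85})
and fails below it (Yoshida, \cite{Yos10}).
At the threshold itself, the essential case is that of a wild extension,
meaning one with $u_{L / K} > 1$.
Suzuki and Yoshida settled it as follows.

\begin{Thm}[{\cite[Theorem 1.1]{SY13}}]
	\label{Thm:Main}
	For $K$ as above and a finite wild Galois extension $L / K$,
	the property \FonP{m} holds at $m = u_{L / K}$ if and only if
	no finite extension of $k$ admits a Galois extension of degree $p$.
\end{Thm}

Their proof reduces to abelian $L / K$ and totally ramified $E / K$,
and then applies the Hasse--Arf theorem and their refinement (\cite{SY12})
of the local class field theory of Serre and Hazewinkel.
They suggest that an elementary proof should be possible;
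we know of none in the literature.
The closest further work is \cite{Yos11},
where Yoshida treats the variant in which $L$ and $E$
are totally ramified of the same degree,
by means of the Hasse--Arf theorem and norm maps on higher unit groups.

Here we prove the whole of Theorem \ref{Thm:Main}
from Galois theory and the first properties of local fields.
To see the idea, take $k$ algebraically closed and $E / K$ finite.
A homomorphism as in \FonP{m} with $m = u_{L / K}$
provides a generator $\alpha$ of $\Order_{L}$ and an element $\beta \in E$
at least as close to $\alpha$ as every other conjugate of $\alpha$ is.
This just misses the strict inequality required in Krasner's lemma.
But it does force every $\sigma \in \Gal(L E / E)$ to be wild,
and a wild automorphism preserves the leading term of $\delta = \alpha - \beta$.
So, unless $\delta = 0$, the element
$\sigma \alpha - \alpha = \sigma \delta - \delta$
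is strictly smaller than $\delta$, which gives $\sigma = 1$.
Thus $L \subset E$.
For general $k$, the same argument shows that $L E / E$ is unramified,
and a converse is obtained by averaging the conjugates of $\alpha$.

The individual devices are classical.
The passage from homomorphisms to approximations (Lemma \ref{Lem:Approx})
is due to Fontaine, who combined it with Krasner's lemma for $m > u_{L / K}$.
Averaging against an element of trace one
is the usual proof of the additive form of Hilbert's Theorem 90.
Our counterexamples to \FonP{m} come from
the field crossing construction that goes back to Chebotarev and Artin.

There are two steps.
Section \ref{Sect:RedUr} describes the finite extensions $E / K$
that admit a homomorphism at the break,
and so turns the theorem into a question on unramified extensions.
Section \ref{Sect:RedCase} answers that question.

\begin{Notation}
	We write $v = v_{K}$; it is invariant under $K$-automorphisms.
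	The residue field of a finite extension $E / K$ is denoted by $k_{E}$.
	From now on, $L / K$ is a non-trivial finite Galois extension
	with group $G$ and ramification index $e$.
	For any $E / K$, separable or not,
	we regard $\Gal(L E / E)$ as a subgroup of $G$ by restriction.

	Choose $\alpha$ with $\Order_{L} = \Order_{K}[\alpha]$
	(\cite[III, \S 6, Proposition 12]{Ser79}).
	For $\sigma \in G$ and $0 \le t \le \infty$, put
		\[
			i(\sigma) = v(\sigma \alpha - \alpha)
				= \min_{x \in \Order_{L}} v(\sigma x - x),
			\qquad
			\tilde{\varphi}(t) = \sum_{\sigma \in G} \min \{t, i(\sigma)\}.
		\]
	These do not depend on $\alpha$,
	and $\tilde{\varphi}$ is strictly increasing because $i(1) = \infty$.
	It is the Herbrand function in the normalization of \cite{Fon85} and \cite{SY13}.
	The maximal lower and upper breaks
	and the last non-trivial ramification group are
		\[
			i_{L / K} = \max_{\sigma \ne 1} i(\sigma),
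			\quad
			u_{L / K} = \tilde{\varphi}(i_{L / K}),
			\quad
			H = \{\sigma \in G \mid i(\sigma) \ge i_{L / K}\}.
		\]
	We have $i(\sigma) \ge 1 / e$ for the $e$ elements of the inertia group
	and $i(\sigma) = 0$ for the others, so $\tilde{\varphi}(1 / e) = 1$.
	If $L / K$ is wild, then $i_{L / K} > 1 / e$,
	and so $H$ lies in the wild inertia group $\{\sigma \mid i(\sigma) > 1 / e\}$,
	which is a $p$-group (\cite[IV, \S 2, Corollary 3 to Proposition 7]{Ser79}).
\end{Notation}


\section{Reduction to unramified $L E / E$}
\label{Sect:RedUr}
At the break, the hypothesis of \FonP{m} can be expressed in terms of Galois groups.

\begin{Prop}
	\label{Prop:RedUr}
	Suppose that $L / K$ is wild and put $m = u_{L / K}$.
	For a finite extension $E / K$, the two conditions below are equivalent.
	\begin{enumerate}
		\item \label{Enum:Hom}
			There is an $\Order_{K}$-algebra homomorphism
			$\Order_{L} \to \Order_{E} / \ideal_{E / K}^{m}$.
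		\item \label{Enum:Ur}
			The extension $L E / E$ is unramified and $\Gal(L E / E) \subset H$.
	\end{enumerate}
\end{Prop}

Finite extensions suffice for testing \FonP{m},
since any $E$ may be replaced by $K(\beta)$,
where $\beta \in \Order_{E}$ lifts the image of $\alpha$.
The proposition therefore says that \FonP{m} fails at the break exactly when
some finite $E / K$ with $L E \ne E$ satisfies (\ref{Enum:Ur}).

We need the following form of \cite[Proposition 1.4]{Fon85},
whose proof we include.

\begin{Lem}
	\label{Lem:Approx}
	Condition \textup{(\ref{Enum:Hom})} holds if and only if
	$v(\beta - \alpha') \ge i_{L / K}$
	for some $\beta \in \Order_{E}$ and some $K$-conjugate $\alpha'$ of $\alpha$.
\end{Lem}

\begin{proof}
	Write $\Order_{L} = \Order_{K}[X] / (f)$,
	with $f$ the minimal polynomial of $\alpha$.
	Then (\ref{Enum:Hom}) says that $v(f(\beta)) \ge u_{L / K}$
	for some $\beta \in \Order_{E}$.
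	Given any $\beta \in \Order_{E}$,
	choose a conjugate $\alpha'$ for which $t = v(\beta - \alpha')$ is largest.
	Since $\alpha'$ also generates $\Order_{L}$,
	we have $v(\sigma \alpha' - \alpha') = i(\sigma)$.
	The ultrametric inequality and the maximality of $t$ give
	$v(\beta - \sigma \alpha') = \min \{t, i(\sigma)\}$ for all $\sigma \in G$.
	Summing over $\sigma$ yields $v(f(\beta)) = \tilde{\varphi}(t)$,
	which is at least $u_{L / K}$ exactly when $t \ge i_{L / K}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:RedUr}]
	$(\ref{Enum:Hom}) \implies (\ref{Enum:Ur})$.
	After replacing $\alpha$ by a conjugate,
	the lemma gives $\beta \in \Order_{E}$ such that
	$\delta = \alpha - \beta$ has $v(\delta) \ge i_{L / K}$.
	If $\delta = 0$, then $L E = E$ and we are done.
	Otherwise, let $\sigma \in \Gal(L E / E)$
	and consider the unit $\varepsilon = \sigma \delta / \delta$.
	As $\sigma$ fixes $\beta$,
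	we have $\sigma \alpha - \alpha = (\varepsilon - 1) \delta$, so that
		\begin{equation}
			\label{Eq:Krasner}
			i(\sigma) \ge i_{L / K} + v(\varepsilon - 1).
		\end{equation}
	In particular $\sigma \in H$, and the order $q$ of $\sigma$ is a power of $p$.

	Suppose now that $\sigma$ acts trivially on $k_{L E}$.
	Then the identity
		\[
			\varepsilon \cdot \sigma(\varepsilon) \cdots \sigma^{q - 1}(\varepsilon)
			= \sigma^{q}(\delta) / \delta = 1
		\]
	reduces to $\bar{\varepsilon}^{\,q} = 1$ in $k_{L E}$.
	This field has characteristic $p$, so $\bar{\varepsilon} = 1$.
	The inequality \eqref{Eq:Krasner} gives $i(\sigma) > i_{L / K}$,
	that is, $\sigma = 1$.
	Thus $L E / E$ has trivial inertia group and is unramified.

	$(\ref{Enum:Ur}) \implies (\ref{Enum:Hom})$.
	As $L E / E$ is unramified, $\Tr_{L E / E}$ reduces to
	the trace of the separable extension $k_{L E} / k_{E}$, which is non-zero.
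	So some $\theta \in \Order_{L E}$ has a unit as its trace.
	Dividing by this unit, we may assume $\Tr_{L E / E}(\theta) = 1$.
	Put $\beta = \Tr_{L E / E}(\theta \alpha) \in \Order_{E}$.
	Then
		\[
			\beta - \alpha
			= \sum_{\sigma \in \Gal(L E / E)} \sigma(\theta) (\sigma \alpha - \alpha).
		\]
	Every $\sigma$ in the sum belongs to $H$,
	so $v(\beta - \alpha) \ge i_{L / K}$, and the lemma gives (\ref{Enum:Hom}).
\end{proof}


\section{The reduced case}
\label{Sect:RedCase}
We keep the assumption that $L / K$ is wild,
so that $H$ is a non-trivial $p$-subgroup of the inertia group.
By Section \ref{Sect:RedUr},
Theorem \ref{Thm:Main} amounts to the next statement.

\begin{Prop}
	\label{Prop:RedCase}
	The two conditions below are equivalent.
	\begin{enumerate}
		\item \label{Enum:E}
			For some finite $E / K$, the extension $L E / E$
			is non-trivial and unramified, and $\Gal(L E / E) \subset H$.
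		\item \label{Enum:k}
			Some finite extension $k_{1}$ of $k$
			admits a Galois extension of degree $p$.
	\end{enumerate}
\end{Prop}

\begin{proof}
	$(\ref{Enum:E}) \implies (\ref{Enum:k})$.
	The group $\Gal(k_{L E} / k_{E}) \cong \Gal(L E / E)$ is a non-trivial $p$-group,
	so it has a quotient of order $p$.
	Take $k_{1} = k_{E}$.

	$(\ref{Enum:k}) \implies (\ref{Enum:E})$.
	Choose $\tau \in H$ of order $p$ and let $M \subset L$ be its fixed field.
	Then $L / M$ is totally ramified.
	By Lemma \ref{Lem:AS} below,
	the composite $k_{2} = k_{1} k_{M}$ has a Galois extension $k'$ of degree $p$.
	Let $M' / M$ be the unramified extension with residue field $k'$.
	Reduction identifies the $M$-automorphisms of $M'$
	with the $k_{M}$-automorphisms of $k'$ (\cite[III, \S 5]{Ser79}),
	so a generator of $\Gal(k' / k_{2})$
	lifts to an $M$-automorphism $\rho$ of $M'$ of order $p$.

	A totally ramified and an unramified extension are linearly disjoint.
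	Hence the field $N = L M' \cong L \otimes_{M} M'$
	has the automorphism $\sigma = \tau \otimes \rho$ of order $p$.
	Let $E$ be its fixed field, so that $N / E$ is Galois of prime degree $p$.
	Since $\sigma$ acts non-trivially on $k' \subset k_{N}$,
	the extension $N / E$ is unramified.
	Since $\sigma|_{L} = \tau \ne 1$, we have $L \not\subset E$.
	Therefore $L E = N$ and $\Gal(L E / E) = \langle \tau \rangle \subset H$.
\end{proof}

\begin{Lem}
	\label{Lem:AS}
	If a perfect field $k_{1}$ of characteristic $p$
	admits a Galois extension of degree $p$,
	then so does every finite extension $k_{2}$ of $k_{1}$.
\end{Lem}

\begin{proof}
	By Artin--Schreier theory, a field of characteristic $p$
	has no Galois extension of degree $p$
	exactly when the map $\wp(x) = x^{p} - x$ is surjective on it.
	As $k_{2} / k_{1}$ is separable, the trace $k_{2} \to k_{1}$ is surjective.
	It commutes with $\wp$, being a sum of field embeddings.
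	So if $\wp$ is surjective on $k_{2}$, it is surjective on $k_{1}$.
\end{proof}

The proof of Theorem \ref{Thm:Main} is complete.

\begin{Rmk}
	Proposition \ref{Prop:RedUr} applies whether or not \FonP{m} holds.
	It shows that an algebraic extension $E / K$
	admitting a homomorphism at the break
	always contains the fixed field of $H$,
	and that $L \subset E K'$ for some finite unramified $K' / K$.
	Suzuki and Yoshida obtain this by class field theory in \cite[Remark 5.3]{SY13}.
	For an example with $L \not\subset E$,
	take $K = \Q_{2}$, $L = K(\alpha)$ and $\alpha = \sqrt{-1}$,
	so that $u_{L / K} = 2$.
	With $M' = K(\sqrt{-3})$ and $\theta = (1 + \sqrt{-3}) / 2$,
	the constructions above give $E = K(\sqrt{3})$ and $\beta = \pm \sqrt{3}$,
	and indeed $v(\beta^{2} + 1) = 2$.
\end{Rmk}


\end{document}
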